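\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\PN}{\mathrm{PN}}
\newcommand{\Sss}{S_p^{\mathrm{ss}}}
\newcommand{\Sord}{S_p^{\mathrm{ord}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coker}{Coker}
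\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Higher codimension Iwasawa theory: a short proof]
{A short proof of Kataoka's higher codimension theorem for supersingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka related the ideal generated by several signed $p$-adic $L$-functions of an elliptic curve to an exterior power of a Selmer module.
We give a short proof of this theorem in its full generality.
The two signed local conditions are treated together: the direct sum of their annihilators is projective, so neither has to be computed.
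A count of generators and relations then reduces the theorem to the expansion of a determinant.
We also reprove the accompanying duality theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Characteristic ideals see an Iwasawa module only in codimension one.
Bleher et al.\ \cite{BCG1, BCG2} showed that several $p$-adic $L$-functions taken together carry information in higher codimension, and Lei and Palvannan \cite{LP} found a counterpart for supersingular elliptic curves over imaginary quadratic fields.
Building on his equivariant method \cite{KatCM}, Kataoka \cite{Kat} extended the latter to general base fields, to abelian $p$-adic Lie extensions and to arbitrary rank.

The proof of the main theorem of \cite{Kat} has two substantial parts.
Locally, it determines the structure of each $\pm$-condition.
This uses the trace-compatible points that Kitajima and Otsuki \cite{KO} obtain from Honda theory, the Coleman map argument of \cite{KatEq}, and a passage to the limit in an unramified tower.
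Globally, it uses Selmer complexes, their duality and their determinant modules.

In this paper we replace both parts by the following steps.
\begin{itemize}
\item
One congruence between power series shows that every local point is the sum of a plus point and a minus point (Lemma \ref{lem:log}).
\item
It follows that the annihilators $D^{\pm}$ of the two local conditions fit into an exact sequence $0 \to D^+ \oplus D^- \to \RR^2 \to \RR/(\gamma-1) \to 0$ over the Iwasawa algebra $\RR$.
This forces both to be free (Proposition \ref{prop:free}).
No trace relation is used, and the residue degree plays no role.
\item
Tate's Euler characteristic formula for a finite module counts the generators and relations of the Selmer module (Proposition \ref{prop:global}).
The theorem is then a statement about the minors of one matrix.
\end{itemize}
Beyond classical Galois cohomology and the normal basis theorem, the only arithmetic result that these steps quote is the description of Kummer images by Coates and Greenberg \cite{CG}, which does not involve signs.
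We do not recover the explicit resolutions of \cite[Proposition 4.4]{Kat}, as they are not needed.

The closest precedent for the second step is due to Lim \cite[\S 3]{Lim}.
He combined the plus/minus decomposition, normal bases and \cite{CG} to prove that the $\pm$-conditions are cohomologically trivial for finite unramified extensions.
Forr\'as and M\"uller \cite[\S 3.1]{FM} used the vanishing of $D^+ \cap D^-$ to compute ranks.
The identity for $D^+ \oplus D^-$ occurs in \cite[Proposition 4.8]{Kat} as a consequence of freeness, and we reverse that implication.
The decomposition in the first step, and the series used to prove it, go back to Kobayashi \cite{Kob} (see \cite{Kim14, KO} for unramified base fields).
The congruence is the one underlying Honda's theory \cite{Hon}.
The determinant in the last step is the one in the proof of \cite[Proposition 2.1]{KatCM}.

\subsection{Notations}

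Let $p$ be an odd prime, $F$ a number field, and $E/F$ an elliptic curve with good reduction above $p$.
The set $S_p$ of $p$-adic primes is divided into supersingular and ordinary ones, $S_p = \Sss \sqcup \Sord$.
Let $K_\infty \supset F(\mu_{p^\infty})$ be an abelian extension of $F$ whose Galois group $\GG$ is a $p$-adic Lie group.
Put $\RR = \Z_p[[\GG]]$ and $K_{\infty,v} = K_\infty \otimes_F F_v$.
Fix a finite set $S$ of finite primes $v \nmid p$, containing all such $v$ whose ramification index in $K_\infty/F$ is divisible by $p$.

A \emph{multi-index} is a family $\epsilon = (\epsilon_\pe)_{\pe \in \Sss}$ of symbols in $\{0,1,+,-,\rel\}$.
It is a \emph{multi-sign} if every entry is $+$ or $-$.
In \S\ref{sec:def} we recall the associated dual Selmer group $\fX^\epsilon$ and its $S$-imprimitive version $\fX^\epsilon_S$.
The hypotheses of \cite{Kat} are in force throughout:
\begin{itemize}
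\item[(A1)] $F_\pe = \Q_p$ and $a_\pe(E) = 0$ for $\pe \in \Sss$.
\item[(A2)] $E(K_{\infty,\pe})[p] = 0$ for $\pe \in \Sord$.
\item[(A3)] $\fX_S^\epsilon$ is $\RR$-torsion for every multi-sign $\epsilon$.
\end{itemize}
For a multi-sign $\epsilon$, Proposition \ref{prop:global} will show that the initial Fitting ideal $\Fitt_\RR(\fX^\epsilon_S)$ is principal.
A generator $\LL_S^\epsilon$ is called the algebraic $p$-adic $L$-function.

For an $\RR$-module $X$, put $E^i(X) = \Ext^i_\RR(X,\RR)$.
Its largest torsion and pseudo-null submodules are $X_\tor$ and $X_\PN$, and $X_{/\tor} = X/X_\tor$.
Its twist by the inversion $\iota$ of $\GG$ is $X^\iota$.
On the Pontryagin dual $X^\vee$ we let $\RR$ act by $(rf)(x) = f(rx)$.
The contragredient convention twists all modules by $\iota$ and leads to equivalent statements.

\subsection{The first main result}

Let $\epsilon_1, \dots, \epsilon_r$ be distinct multi-signs, $r \geq 2$, and let $l$ be the number of primes at which they do not all agree.
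Define $\ol\epsilon$ (resp.\ $\ul\epsilon$) to be $\rel$ (resp.\ $1$) at these primes and the common sign elsewhere.
Put
\[
\fD_i = \bigoplus_{\ol\epsilon_\pe = \rel}
\left( \frac{H^1(K_{\infty,\pe}, E[p^\infty])}{E^{\epsilon_{i,\pe}}(K_{\infty,\pe}) \otimes \Q_p/\Z_p} \right)^{\vee}.
\]
Localization induces maps $\fD_i \to \fX_S^{\ol\epsilon}$.
In the first quotient below, we divide by the images of their exterior powers.

\begin{thm}[{\cite[Theorem 1.1]{Kat}}]\label{thm:main}
There is an exact sequence
\[
0 \to \frac{\bigl(\bigwedge^l_\RR \fX_S^{\ol\epsilon}\bigr)_{/\tor}}{\sum_{i=1}^r \bigwedge^l_\RR \fD_i}
\to \frac{\RR}{\sum_{i=1}^r (\LL_S^{\epsilon_i})}
\to \frac{\RR}{\Fitt_\RR(E^1(\fX_S^{\ol\epsilon}))} \to 0.
\]
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Kat}}]\label{cor:l1}
Let $l = 1$, so that $r = 2$.
\begin{itemize}
\item[(1)] The first term in Theorem \ref{thm:main} is the cokernel of $(\fX_S^{\ol\epsilon})_\tor \to \fX_S^{\ul\epsilon}$.
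\item[(2)] If $E^1(\fX_S^{\ol\epsilon})$ is pseudo-null, then $(\fX_S^{\ol\epsilon})_\tor = 0$ and the sequence becomes
\[
0 \to \fX_S^{\ul\epsilon} \to \RR/(\LL_S^{\epsilon_1}, \LL_S^{\epsilon_2}) \to E^2(E^1(\fX_S^{\ol\epsilon})) \to 0.
\]
\end{itemize}
\end{cor}

\subsection{The second main result}

A companion theorem describes the Ext module that appears above.

\begin{thm}[{\cite[Theorem 1.3]{Kat}}]\label{thm:E1}
Let $\epsilon$ have entries in $\{+,-,\rel\}$, and let $\eta$ be obtained from it by changing each $\rel$ to $0$.
Assume the following.
\begin{itemize}
\item[$(\star)$] If $\epsilon_\pe = +$, no finite layer of $K_\infty/F$ has residue degree at $\pe$ divisible by $4$.
\end{itemize}
Then, with $W_v = E(K_{\infty,v})[p^\infty]^\vee$ for finite primes $v$, there is an exact sequence
\[
0 \to (\fX^\eta)^\iota \to E^1(\fX_S^\epsilon)
\to \bigoplus_{v \in S} W_v^\iota \oplus \bigoplus_{v \notin S_p \cup S} E^2((W_v)_\PN) \to 0.
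\]
\end{thm}

For this theorem the simplification is local.
We prove the self-duality of the $\pm$-conditions directly, where \cite{Kat} appeals to a theorem of B.~D.~Kim \cite{Kim07, Kim14}.
The global step is a rearrangement of \cite[\S 8.2]{Kat} and still uses Nekov\'a\v{r}'s duality theorems.

\subsection{Organization of this paper}

Section \ref{sec:def} contains the definitions, \S\ref{sec:alg} two algebraic lemmas, and \S\ref{sec:local} the local results.
The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:l1} end in \S\ref{sec:first}.
Section \ref{sec:second} is needed only for Theorem \ref{thm:E1}.

\section{Definitions of the Selmer groups}\label{sec:def}

Put $A = E[p^\infty]$.
Points and cohomology over $K_{\infty,v}$ are direct limits over the finite layers of $K_\infty/F$.
For a prime $w \mid v$ of $K_\infty$, the union of the completions of these layers is denoted by $K_{\infty,w}$.
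We write $H_v = H^1(K_{\infty,v}, A)^\vee$.

\subsection{The local conditions}\label{subsec:loc}

Let $\pe \in \Sss$, let $I \subset \GG$ be its inertia group, and put $M = K_\infty^I$.
By (A1) and local class field theory, the cyclotomic character identifies $I$ with $\Z_p^\times$.
Hence $\GG = I \times \Gal(K_\infty/F(\mu_{p^\infty}))$, and $K_\infty$ is the union of the fields $M_n = M(\mu_{p^n})$.
Kobayashi's group $E^\pm(K_{\infty,\pe})$ is the union over $n$ of the groups of $x \in E(M_n \otimes F_\pe)$ such that
\begin{equation}\label{eq:pm}
\Tr_{M_n/M_m}(x) \in E(M_{m-1} \otimes F_\pe) \quad \text{whenever $1 \leq m \leq n$ and $(-1)^m = \pm 1$}.
\end{equation}
(Our index $n$ exceeds that of \cite{Kat} by one. The signs are the same.)
Inside $H^1(K_{\infty,\pe},A)$, let $\Loc_\pe^0$ be zero and $\Loc_\pe^\rel$ the whole group.
Let $\Loc_\pe^\pm$ and $\Loc_\pe^1$ be the Kummer images of $E^\pm(K_{\infty,\pe}) \otimes \Q_p/\Z_p$ and $E(M \otimes F_\pe) \otimes \Q_p/\Z_p$.
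The annihilator of $\Loc_\pe^\bullet$ is denoted by $D_\pe^\bullet \subset H_\pe$.

For $\pe \in \Sord$, let $D_\pe \subset H_\pe$ be the annihilator of $E(K_{\infty,\pe}) \otimes \Q_p/\Z_p$.
For a multi-index $\epsilon$, put
\[
D^\epsilon = \bigoplus_{\pe \in \Sss} D_\pe^{\epsilon_\pe} \oplus \bigoplus_{\pe \in \Sord} D_\pe.
\]

\subsection{The Selmer groups}

Consider the classes in $H^1(K_\infty, A)$ that lie in $\Loc_\pe^{\epsilon_\pe}$ at $\pe \in \Sss$, lie in the Kummer image at $\pe \in \Sord$, and vanish at all finite $v \notin S_p \cup S$.
The dual of this group is $\fX_S^\epsilon$.
Requiring vanishing at $v \in S$ as well gives $\fX^\epsilon$.

Choose a finite set of finite primes $\Sigma = S_p \sqcup S \sqcup B$ containing those that are bad for $E$ or ramified in $K_\infty$.
Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$ and infinity.
Put $G_\Sigma = \Gal(F_\Sigma/F)$ and $Y = H^1(F_\Sigma/K_\infty, A)^\vee$.
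For $w \nmid p$, the field $K_{\infty,w}$ contains the unramified $\Z_p$-extension of $F_v$, so a class in $H^1(K_{\infty,w},A)$ is unramified only if it is zero.
Therefore
\begin{equation}\label{eq:sel}
\fX_S^\epsilon = \Coker\Bigl( D^\epsilon \oplus \bigoplus_{v \in B} H_v \to Y \Bigr),
\end{equation}
and $\fX^\epsilon$ is the further quotient by the image of $\bigoplus_{v \in S} H_v$.
In particular,
\begin{equation}\label{eq:quot}
\fX_S^{\epsilon_i} = \Coker(\fD_i \to \fX_S^{\ol\epsilon}).
\end{equation}

\section{Algebraic ingredients}\label{sec:alg}

The ring $\RR$ is reduced and Cohen--Macaulay.
The characters of the prime-to-$p$ part of $\GG$ split it into finitely many complete noetherian local rings.
We often work over one such \emph{local factor} $(R,\mm)$, keeping the same notation for the corresponding parts of modules.

\subsection{Generators and relations}

The following is the standard construction of a minimal complex.

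\begin{lem}\label{lem:pres}
Let $C$ be a complex of discrete injective $R$-modules.
Suppose that $h^i = \dim_{R/\mm} H^i(C[\mm])$ is finite for $i = 1,2$ and zero otherwise.
Then there is an exact sequence
\[
0 \to H^2(C)^\vee \to R^{h^2} \to R^{h^1} \to H^1(C)^\vee \to 0.
\]
\end{lem}

\begin{proof}
Choose a complement to the cocycles in $C^i[\mm]$, and let $J^i \subset C^i$ be an injective hull of it.
The map $J^i \oplus J^{i-1} \to C^i$, $(x,y) \mapsto x + dy$, is injective because it is so on socles.
The images form an acyclic subcomplex, which is a direct summand in each degree.
The $i$-th term of the quotient complex is injective with socle $H^i(C[\mm])$, so it is isomorphic to $(R^\vee)^{h^i}$.
Now take duals.
\end{proof}

Let $\bA$ be the coinduced module of locally constant maps $\GG \to A$.
By Shapiro's lemma, its cohomology over $F_v$ and $G_\Sigma$ is that of $A$ over $K_{\infty,v}$ and $F_\Sigma/K_\infty$.
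As an $\RR$-module, $\bA \simeq (\RR^\vee)^2$.
For a profinite group $G$ acting on it, the continuous cochain modules $C^i(G,\bA)$ are direct limits of finite sums of copies of $\bA$, and so are injective.
Moreover $C(G,\bA)[\mm] = C(G,\bA[\mm])$, and $\bA[\mm]$ is the twist of $E[p] \otimes R/\mm$ by a character of $\GG$.
The same remarks apply to any divisible Galois submodule of $A$.

\subsection{A determinant}

\begin{lem}[cf.\ {\cite[Proposition 2.1]{KatCM}}]\label{lem:det}
Let $0 \to \RR^a \xrightarrow{\alpha} \RR^{a+l} \to X \to 0$ be exact.
There is an isomorphism
\[
\Psi \colon \Bigl(\bigwedge\nolimits^l_\RR X\Bigr)_{/\tor} \xrightarrow{\ \sim\ } \Fitt_\RR(E^1(X))
\]
such that $\Psi(x_1 \wedge \dots \wedge x_l)$ generates $\Fitt_\RR(X/\sum_j \RR x_j)$ for all $x_1, \dots, x_l \in X$.
\end{lem}

\begin{proof}
Lift each $x_j$ to a column $\tilde x_j \in \RR^{a+l}$ and put
\[
\Psi(x_1 \wedge \dots \wedge x_l) = \det(\alpha \mid \tilde x_1 \mid \dots \mid \tilde x_l).
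\]
This is independent of the lifts, and the square matrix presents $X/\sum_j \RR x_j$.
By Laplace expansion, the image of $\Psi$ is generated by the $a \times a$ minors of $\alpha$.
This ideal is $\Fitt_\RR(E^1(X))$, since the transpose of $\alpha$ presents $E^1(X)$.
After localizing at a minimal prime, $\Psi$ is a nonzero functional on a one-dimensional vector space.
So its kernel is the torsion submodule.
\end{proof}

\section{Structures of the local conditions}\label{sec:local}

\subsection{The local cohomology groups}

For $\pe \in S_p$, let $\hE$ be the formal group of $E$ at $\pe$.
We use the following theorem of Coates and Greenberg \cite[Theorem 2.13 and Proposition 4.3]{CG}.
\begin{itemize}
\item[(CG)] For an algebraic extension $L$ of $F_\pe(\mu_{p^\infty})$, the Kummer image of $E(L) \otimes \Q_p/\Z_p$ equals the image of $H^1(L, \hE[p^\infty]) \to H^1(L,A)$.
\end{itemize}

\begin{lem}\label{lem:local}
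\begin{itemize}
\item[(1)] For $\pe \in S_p$, we have $E(K_{\infty,\pe})[p] = 0$, and $H_\pe$ is free of rank $2[F_\pe:\Q_p]$.
\item[(2)] For $\pe \in \Sord$, the module $D_\pe$ is a free direct summand of $H_\pe$ of rank $[F_\pe:\Q_p]$.
\item[(3)] For $v \notin S_p \cup S$, the module $W_v$ is torsion and $\pd_\RR W_v \leq 2$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The vanishing is (A2) in the ordinary case.
In the supersingular case, the nonzero points of $E[p] = \hE[p]$ have valuation $1/(p^2-1)$, whereas the ramification indices in $K_\infty/F$ divide numbers of the form $(p-1)p^n$.
Thus neither $\bA[\mm]$ nor its Cartier dual has invariants over $F_\pe$.
Tate's local duality and Euler characteristic formula \cite[(7.2.6), (7.3.1)]{NSW} give $h^0 = h^2 = 0$ and $h^1 = 2[F_\pe:\Q_p]$ for $C(F_\pe,\bA)$.
Apply Lemma \ref{lem:pres}.

(2) Over $K_{\infty,w}$, Galois acts on $\hE[p]$ by a nontrivial character, and on its Cartier dual $E[p]/\hE[p]$ by the inverse character.
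Hence $H^1(K_{\infty,\pe}, \hE[p^\infty])$ injects into $H^1(K_{\infty,\pe},A)$, and as in (1) its dual is free of rank $[F_\pe:\Q_p]$.
By (CG) this dual is $H_\pe/D_\pe$.

(3) By the choice of $S$, the decomposition group $\GG_v$ is the product of $\Z_p$ and a finite group of order prime to $p$.
So $\RR_v = \Z_p[[\GG_v]]$ is regular of dimension two.
The claim follows because $\RR$ is flat over $\RR_v$ and $W_v = \RR \otimes_{\RR_v} W_w$, where $W_w = E(K_{\infty,w})[p^\infty]^\vee$ is finitely generated over $\Z_p$.
\end{proof}

\subsection{The plus/minus decomposition}\label{subsec:dec}

Fix $\pe \in \Sss$ and a topological generator $\gamma$ of $I \simeq \Z_p^\times$.
Write $K_{\infty,\pe} = \bigoplus_{m \geq 0} V_m$, where $I$ acts on $V_m$ through characters of conductor $p^m$, and put
\[
V^+ = V_0 \oplus \bigoplus_{m \text{ odd}} V_m, \qquad V^- = \bigoplus_{m \text{ even}} V_m.
\]
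The group $P = \hE(K_{\infty,\pe})$ is torsion-free, so the logarithm $\log$ of $\hE$ identifies it with a subgroup of $K_{\infty,\pe}$.
This subgroup spans $K_{\infty,\pe}$ over $\Q_p$.
Put
\[
P^\pm = P \cap V^\pm, \qquad P^1 = P^+ \cap P^- = P^I = \hE(M \otimes F_\pe).
\]
For $x \in P$, the $m$-th condition in \eqref{eq:pm} says that the $V_m$-component of $x$ is zero.
Also $E(K_{\infty,\pe})/P$ is a torsion group without $p$-torsion.
Hence $\Loc_\pe^\bullet$ is the Kummer image of $P^\bullet \otimes \Q_p/\Z_p$ for $\bullet \in \{1,+,-\}$.

The group $P$ is a directed union of finite products of groups $\hE(k_n)$, where $k/\Q_p$ is finite and unramified, $k_n = k(\mu_{p^n})$ and $n \geq 1$.
Each factor is stable under $I$.
Let $\OO$ be the ring of integers of $k$ and $\varphi$ its Frobenius.
For $a \in \OO$ and $\zeta \in \mu_{p^\infty}$, define the finite sum
\[
\lambda(a,\zeta) = \sum_{j \geq 0} (-p)^{-j} \varphi^{2j}(a) \bigl(\zeta^{p^{2j}} - 1\bigr).
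\]

\begin{lem}\label{lem:log}
The group $\log \hE(k_n)$ is generated by the $\lambda(a,\zeta)$ with $a \in \OO$ and $\zeta \in \mu_{p^n}$.
Consequently $P = P^+ + P^-$.
\end{lem}

\begin{proof}
Define $\Phi$ on $k[[t]]$ by $(\Phi h)(t) = h^\varphi((1+t)^p - 1)$.
Since $a_\pe(E) = 0$, the square of Frobenius on the reduction of $E$ is $-p$.
So for $h \in t\OO[[t]]$ we have
\[
\Phi^2 h \equiv h^{p^2} \equiv [-p](h) \pmod p.
\]
Thus $\Phi^2 h +_{\hE} [p](h)$ lies in $pt\OO[[t]]$, and so does its logarithm.
We obtain a homomorphism
\[
\theta \colon \hE(t\OO[[t]]) \to t\OO[[t]], \qquad \theta(h) = (1 + p^{-1}\Phi^2) \log h.
\]
If $h$ has leading term $at^i$, then $\theta(h)$ has leading term $(a + p^{2i-1}\varphi^2(a))t^i$.
As $1 + p^{2i-1}\varphi^2$ is bijective on $\OO$ for $i \geq 1$, successive approximation shows that $\theta$ is bijective.
For $g = \theta(h)$ and $\zeta \in \mu_{p^n}$, telescoping gives
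\begin{equation}\label{eq:tel}
\log h(\zeta - 1) = \sum_{j \geq 0} (-p)^{-j} g^{\varphi^{2j}}\bigl(\zeta^{p^{2j}} - 1\bigr).
\end{equation}
Take $\zeta$ of order $p^n$.
As $g$ runs over $t\OO[[t]]$, the point $h(\zeta-1)$ runs over $\hE(k_n)$.
The right side of \eqref{eq:tel} is additive in $g$ and depends only on $g$ modulo $(1+t)^{p^n} - 1$.
Modulo this polynomial, $g$ is a sum of terms $a((1+t)^i - 1)$, and such a term contributes $\lambda(a,\zeta^i)$.
This proves the first assertion.

A root of unity of order $p^m$ lies in $V_0 + V_m$.
The nontrivial roots of unity occurring in a given $\lambda(a,\zeta)$ have exponents $m$ of one parity.
So $\lambda(a,\zeta)$ lies in $V^+$ or in $V^-$.
\end{proof}

\subsection{Freeness}

\begin{prop}\label{prop:free}
For $\pe \in \Sss$, we have $D_\pe^1 = D_\pe^+ \oplus D_\pe^-$ and an exact sequence
\begin{equation}\label{eq:key}
0 \to D_\pe^+ \oplus D_\pe^- \to H_\pe \to \RR/(\gamma - 1) \to 0.
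\end{equation}
Both $D_\pe^+$ and $D_\pe^-$ are free of rank one over $\RR$.
\end{prop}

\begin{proof}
Lemma \ref{lem:log} gives an exact sequence $0 \to P^1 \to P^+ \oplus P^- \to P \to 0$.
Since $P$ and $P/P^\pm$ are torsion-free, tensoring with $\Q_p/\Z_p$ preserves this sequence and the inclusions $P^\pm \subset P$.
By (CG), $P \otimes \Q_p/\Z_p = H^1(K_{\infty,\pe},A)$.
Hence
\[
\Loc_\pe^+ + \Loc_\pe^- = H^1(K_{\infty,\pe},A), \qquad
\Loc_\pe^+ \cap \Loc_\pe^- = \Loc_\pe^1 \simeq P^1 \otimes \Q_p/\Z_p.
\]
Passing to annihilators, we get $D_\pe^+ \cap D_\pe^- = 0$ and $D_\pe^+ + D_\pe^- = D_\pe^1$.

For a finite layer $M'$ of $M/F$, the logarithm identifies $\hE(M' \otimes F_\pe)$ with $p$ times the ring of integers of $M' \otimes F_\pe$.
As $\pe$ is unramified in $M'$, this module is free of rank one over $\Z_p[\Gal(M'/F)]$, and so is its $\Z_p$-dual.
These duals have surjective transition maps, so by compactness they have compatible generators.
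Their limit $(\Loc_\pe^1)^\vee$ is therefore $\Z_p[[\Gal(M/F)]] = \RR/(\gamma-1)$.
This proves \eqref{eq:key}.

Now $H_\pe \simeq \RR^2$ and $\gamma - 1$ is a non-zero-divisor.
By Schanuel's lemma, $D_\pe^+ \oplus D_\pe^-$ is projective of rank two.
Over each local factor $e\RR$, the two summands are thus free, and it remains to show that neither is zero.

Suppose $eD_\pe^\mp = 0$.
By \eqref{eq:key}, $(\gamma-1)e$ kills $H_\pe/D_\pe^\pm$, and hence kills $P^\pm \otimes \Q_p/\Z_p$.
So $(\gamma-1)eP^\pm \subset \bigcap_j p^jP$.
This intersection is zero: as $P$ is torsion-free, a $p^j$-th root in $P$ of a point is defined over the same finite layer as that point.
It follows that $eV^\pm \subset V_0$.
But by the normal basis theorem, every finite order character of $\GG$ occurs in $K_{\infty,\pe}$.
Since $e$ only constrains the prime-to-$p$ part of a character, $eV_m \neq 0$ for every $m \geq 2$.
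This is a contradiction.
\end{proof}

\section{The proof of the first main result}\label{sec:first}

\subsection{A presentation of the Selmer module}

\begin{prop}\label{prop:global}
Let $\epsilon$ have entries in $\{+,-,\rel\}$, exactly $l \geq 0$ of which are $\rel$.
Then for some $a$ there is an exact sequence $0 \to \RR^a \to \RR^{a+l} \to \fX_S^\epsilon \to 0$.
\end{prop}

\begin{proof}
Since $a$ can be increased at will, we may work over a local factor $(R,\mm)$.
We apply Lemma \ref{lem:pres} to the relative cochain complex
\[
C = \Cone\Bigl( C(G_\Sigma,\bA) \to \bigoplus_{v \in B} C(F_v,\bA) \Bigr)[-1].
\]
By Lemma \ref{lem:local}(1), neither $N = \bA[\mm]$ nor its Cartier dual has $G_\Sigma$-invariants.
So $h^0 = 0$, and $H^2(G_\Sigma,N) \to \bigoplus_{v \in B} H^2(F_v,N)$ is onto by the Poitou--Tate sequence \cite[(8.6.10)]{NSW}.
All the groups have $p$-cohomological dimension at most two, so $h^i = 0$ for $i \geq 3$.
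The local Euler characteristics at $v \in B$ vanish, and the global formula \cite[(8.7.4)]{NSW} gives
\[
h^1 - h^2 = 2[F:\Q] - \sum_{v \mid \infty} \dim H^0(F_v,N) = [F:\Q].
\]
Here a real place contributes $1$ to the sum and a complex place contributes $2$.

Put $W = \bigoplus_{v \in B} W_v$.
The dual of the long exact sequence of the cone ends in
\[
\bigoplus_{v \in B} H_v \to Y \to H^1(C)^\vee \to W \to 0.
\]
Let $Z$ be the quotient of $H^1(C)^\vee$ by the image of $D^\epsilon$.
By \eqref{eq:sel}, we have an exact sequence
\begin{equation}\label{eq:XZW}
0 \to \fX_S^\epsilon \to Z \to W \to 0.
\end{equation}
By Lemma \ref{lem:local}(2) and Proposition \ref{prop:free}, $D^\epsilon$ is free of rank $[F:\Q] - l$.
So Lemma \ref{lem:pres} exhibits $Z$ as the cokernel of a map
\begin{equation}\label{eq:beta}
\beta \colon R^{h^2} \oplus D^\epsilon \to R^{h^1}
\end{equation}
whose source is free of rank $h^1 - l$.

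Changing each $\rel$ in $\epsilon$ to a sign divides $\fX_S^\epsilon$ by $l$ elements, and the quotient is torsion by (A3).
As $W$ is torsion, $Z$ has rank at most $l$ at every minimal prime.
Hence $\beta$ is injective and this rank is exactly $l$.
Thus $\pd_R Z \leq 1$.
Since $\pd_R W \leq 2$, the sequence \eqref{eq:XZW} shows that $\fX_S^\epsilon$ has projective dimension at most one and rank $l$.
\end{proof}

\subsection{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:l1}}

Put $X = \fX_S^{\ol\epsilon}$, $\fa = \Fitt_\RR(E^1(X))$ and $\fb = \sum_i (\LL_S^{\epsilon_i})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:global} and Lemma \ref{lem:det} give $\Psi \colon (\bigwedge^l X)_{/\tor} \simeq \fa$.
By Proposition \ref{prop:free}, $\fD_i$ has a basis of $l$ elements, whose wedge generates $\bigwedge^l \fD_i$.
By \eqref{eq:quot}, $\Psi$ takes the image of this wedge to a generator of $\Fitt_\RR(\fX_S^{\epsilon_i}) = (\LL_S^{\epsilon_i})$.
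So the required sequence is
\[
0 \to \fa/\fb \to \RR/\fb \to \RR/\fa \to 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:l1}]
Since $D_\pe^1 = D_\pe^+ \oplus D_\pe^-$, we have $\fX_S^{\ul\epsilon} = \Coker(\fD_1 \oplus \fD_2 \to X)$, which gives (1).
In (2), the ideal $\fa$ has grade at least two.
By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, the complex $0 \to \RR^a \xrightarrow{\alpha} \RR^{a+1} \to \RR$ formed with the signed maximal minors of $\alpha$ then resolves $\RR/\fa$.
So $X \simeq \fa$ is torsion-free.
As $E^0(\RR/\fa) = E^1(\RR/\fa) = 0$, the dual complex resolves $E^1(X)$.
Dualizing again gives $E^2(E^1(X)) \simeq \RR/\fa$.
\end{proof}

\section{The proof of the second main result}\label{sec:second}

\subsection{The duality theorems}

Write $(-)^* = \mathsf{R}\Hom_\RR(-,\RR)$.
Put $\CC = C(G_\Sigma,\bA)^\vee$ and $\CC_v = C(F_v,\bA)^\vee$, and let $j \colon \bigoplus_{v \in \Sigma} \CC_v \to \CC$ be the dual of restriction.
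The complexes $\CC^*$ and $\CC_v^*$ compute the Iwasawa cohomology of $T_pE$.
Combined with the Weil pairing, local and global duality \cite[\S\S 4.3, 5.2, 5.4]{Nek} give isomorphisms $\CC_v^* \simeq \CC_v^\iota[-2]$ and an exact triangle
\begin{equation}\label{eq:PT}
\CC^* \xrightarrow{\ j^*\ } \bigoplus_{v \in \Sigma} \CC_v^* \simeq \bigoplus_{v \in \Sigma} \CC_v^\iota[-2] \xrightarrow{\ j\ } \CC^\iota[-2].
\end{equation}
Each $K_{\infty,w}$ has $p$-cohomological dimension at most one.
So the cohomology of $\CC_v$ consists of $H_v$ in degree $-1$ and $W_v$ in degree $0$.

For $\pe \in S_p$, identify $H_\pe$ with $\varprojlim_{K'} H^1(K' \otimes F_\pe, T_pE)$, where $K'$ runs over the finite layers.
The local isomorphism then amounts to the perfectness of the sesquilinear pairing
\[
\langle z, z' \rangle = \varprojlim_{K'} \sum_{\sigma \in \Gal(K'/F)} (\sigma z_{K'}, z'_{K'})\, \sigma \in \RR
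\]
on $H_\pe$, where $(\ ,\ )$ is the Tate pairing.
For the latter, $\hE(K' \otimes F_\pe) \otimes \Q_p$ is its own orthogonal complement, by Tate duality for elliptic curves.

\subsection{The self-duality}

\begin{prop}\label{prop:self}
Let $D = D_\pe$ with $\pe \in \Sord$, or $D = D_\pe^\pm$ with $\pe \in \Sss$.
For the sign $+$, assume the condition on residue degrees in $(\star)$.
Then $D$ is a direct summand of $H_\pe$ and $D^\perp = D$.
\end{prop}

\begin{proof}
As $D$ is free of half the rank of $H_\pe$, it suffices to show that it is isotropic and a direct summand.

\emph{Isotropy.}
Let $z, z' \in D$.
In the ordinary case, $z_{K'}$ and $z'_{K'}$ are orthogonal to all points over $K' \otimes F_\pe$.
They therefore lie in the $\Q_p$-span of the points, and $\langle z,z' \rangle = 0$.

In the supersingular case, let $\chi$ be a character of some $\Gal(K'/F)$ of conductor $p^m$ on $I$, where $V_m \subset V^\pm$.
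The $\chi$- and $\chi^{-1}$-eigenspaces of $\hE(K' \otimes F_\pe) \otimes \ol\Q_p$ lie in the span of $P^\pm$.
So the argument just given applies to the $\chi$- and $\chi^{-1}$-components of $z_{K'}$ and $z'_{K'}$, and shows that $\chi(\langle z,z' \rangle) = 0$.
Fix $\chi$ arbitrarily on the complement $\mu_{p-1} \times \Gal(K_\infty/F(\mu_{p^\infty}))$ of $1 + p\Z_p$ in $\GG$, and let $m$ vary.
Then $\langle z,z' \rangle$ specializes to a one-variable Iwasawa power series with infinitely many zeros, which must vanish.
Hence $\langle z,z' \rangle = 0$.

\emph{Direct summand.}
By Lemma \ref{lem:local}(2), we may assume $\pe \in \Sss$.
Take $k$ as in \S\ref{subsec:dec}, of degree $f$, and take $n \geq 2$, odd for the sign $+$ and even for the sign $-$.
By Lemma \ref{lem:log} and $\log \hE(k) = p\OO$, the group $L = \log \hE(k_n) \cap V^\pm$ is generated by the elements $pa$ and $\lambda(a,\zeta)$, where $a \in \OO$ and $\zeta$ has order $p^m$ with $m \leq n$ and $m \equiv n \bmod 2$.
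Denote their classes in $\ol L = L/(p,\gamma-1)L$ by $\{a\}$ and $[a]_m$.
The latter depends only on the order of $\zeta$, and $[a]_0 = 0$.
The definition of $\lambda$ gives
\[
\sum_{\xi \in \mu_p} \lambda(a,\zeta\xi) = -pa - \lambda(\varphi^2 a, \zeta^{p^2}),
\]
a form of the trace relations of \cite{Kob, KO}.
Hence $[\varphi^2 a]_{m-2} = -\{a\}$ for $m \geq 2$.

If $n$ is even, the case $m = 2$ gives $\{a\} = 0$.
If $n$ is odd, the identity for $\zeta = 1$ gives $[a]_1 = \{a\}$, and then the case $m = 3$ gives $\{(1+\varphi^2)a\} = 0$.
Since $4 \nmid f$, the order of $\varphi^2$ is odd, so $1 + \varphi^2$ divides $2$ and again $\{a\} = 0$ for all $a$.
In both cases $[a]_m = 0$ for $m < n$, and $\ol L$ is a quotient of $\OO/p$.

It follows that $\dim (L/p)^\gamma = \dim \ol L \leq f$.
So $(L/p)^\gamma$ equals its $f$-dimensional subspace $\hE(k)/p$.
Taking products and limits, we get $(P^\pm/p)^\gamma = P^1/p$.
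Dually, $(H_\pe/D)/(p,\gamma-1) \simeq \RR/(p,\gamma-1)$.
Over a local factor with $\gamma - 1 \in \mm$, a generator of $D$ therefore lies outside $\mm H_\pe$, and is part of a basis.
Over the other factors, $H_\pe = D_\pe^+ \oplus D_\pe^-$ by \eqref{eq:key}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:E1}}

Put $X = \fX_S^\epsilon$.
For $v \in \Sigma$, define $U_v \subset H_v$ to be $0$ if $v \in S$, all of $H_v$ if $v \in B$, and the $v$-component of $D^\epsilon$ if $v \in S_p$.

The injectivity of \eqref{eq:beta} says that $H^2(C) = 0$ and that $D^\epsilon$ injects into $H^1(C)^\vee$.
By the long exact sequence of the cone, $H^2(G_\Sigma,\bA) = 0$ and the map $\bigoplus_v U_v \to Y$ in \eqref{eq:sel} is injective.
Thus $\CC \simeq Y[1]$, and the composite $\bigoplus_v U_v[1] \to \bigoplus_v \CC_v \to \CC$ has cone $X[1]$.
Put $\NN_v = \Cone(U_v[1] \to \CC_v)$.
The octahedral axiom for the dual of this composite, together with \eqref{eq:PT}, gives a triangle
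\[
X^*[-1] \to \bigoplus_{v \in \Sigma} \NN_v^* \to Y^\iota[-1].
\]
Its cohomology sequence contains
\begin{equation}\label{eq:last}
\bigoplus_{v \in \Sigma} H^1(\NN_v^*) \to Y^\iota \to E^1(X) \to \bigoplus_{v \in \Sigma} H^2(\NN_v^*) \to 0,
\end{equation}
where the first map factors through the groups $H^1(\CC_v^*) \simeq H_v^\iota$.
The image of $H^1(\NN_v^*)$ in $H_v^\iota$ is the kernel of $H_v^\iota \to \Hom_\RR(U_v,\RR)$.
There are three cases.
\begin{itemize}
\item
For $v \in S$, we have $\NN_v = \CC_v$.
The image is $H_v^\iota$, and $H^2(\NN_v^*) = W_v^\iota$.
\item
For $v \in B$, we have $\NN_v \simeq W_v$, so $H^2(\NN_v^*) = E^2(W_v)$.
The group $H^1(K_{\infty,w},A)$ embeds in the cohomology of inertia, which is cofinitely generated over $\Z_p$.
So $U_v = H_v$ is torsion, and the image is again $H_v^\iota$.
\item
For $v \in S_p$, we have $\NN_v \simeq (H_v/U_v)[1]$.
By Proposition \ref{prop:self}, $H_v/U_v$ is projective, so $H^2(\NN_v^*) = 0$.
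The image is $U_v^\perp$, which is the $v$-component of $(D^\eta)^\iota$.
\end{itemize}
The cokernel of the first map in \eqref{eq:last} is therefore $(\fX^\eta)^\iota$.

It remains to rewrite the terms $E^2(W_v)$.
For $v \notin S_p \cup S$, use the notation of the proof of Lemma \ref{lem:local}(3), and let $W'_w$ be the largest finite submodule of $W_w$.
Then $\RR \otimes_{\RR_v} W'_w$ is pseudo-null.
The quotient of $W_v$ by it has projective dimension at most one, and so has no nonzero pseudo-null submodule.
Hence $(W_v)_\PN = \RR \otimes_{\RR_v} W'_w$ and $E^2(W_v) \simeq E^2((W_v)_\PN)$.
If $v \notin \Sigma$, the Galois group of $K_{\infty,w}$ acts on $A$ through a group of order prime to $p$.
Its invariants are then divisible, so $W'_w = 0$.
Thus \eqref{eq:last} yields the sequence of Theorem \ref{thm:E1}. \qed

\end{document}
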